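\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{float}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rab}{\rho^{\rm ab}}
\newcommand{\rl}{\rho^{(\ell)}}
\numberwithin{equation}{section}
\providecommand{\msc}[1]{\smallskip\noindent\textbf{\emph{2020 Mathematics Subject Classification:}} #1}

\title{Non-regular abelian complexity of automatic sequences:\\ minimal examples and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

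\begin{document}
\maketitle

\begin{abstract}
Strengthening a theorem of Allouche, Rampersad, Rigo, Shallit and Stipulanti, we show that the morphism $0\mapsto 001010100$, $1\mapsto 100000001$ generates a sequence whose $\ell$-abelian complexity is $O(\log n)$ and not $9$-regular, for every $\ell\ge1$. Similar examples exist in every base. No shorter binary uniform morphism gives a non-regular abelian complexity, and no slower growth is possible. We also prove that regularity of the abelian complexity is undecidable, even for ternary automatic sequences with abelian complexity $O(\log n)$. For binary sequences with this growth it is decidable.
\end{abstract}

\msc{Primary 68R15; Secondary 11B85, 68Q45, 03D35.}

\section{Introduction}

In {\it abelian combinatorics on words}, two words are identified when one is a rearrangement of the other. More generally, for $\ell\ge1$, two words are {\it $\ell$-abelian equivalent} if each word of length at most $\ell$ occurs equally often in both \cite{KSZ}. The {\it $\ell$-abelian complexity} $\rl_\bx(n)$ of a sequence $\bx=(x(n))_{n\ge0}$ is the number of equivalence classes among its factors (contiguous blocks) of length $n$. For $\ell=1$ this is the {\it abelian complexity} $\rab_\bx(n)$ of \cite{RSZ}.

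\medskip

Let $k\ge2$. A sequence is {\it $k$-automatic} if its $n$th term can be computed from the base-$k$ digits of $n$ by a deterministic finite automaton with output (DFAO). These sequences are exactly the codings of fixed points of $k$-uniform morphisms \cite{Cobham}. An integer sequence $(r(n))_{n\ge0}$ is {\it $k$-regular} if its {\it $k$-kernel}, the set of subsequences $(r(k^in+e))_{n\ge0}$ with $i\ge0$ and $0\le e<k^i$, has finite rank over $\Q$ \cite{AS92,AS03}.

\medskip

Madill and Rampersad \cite{MR} asked whether $\rab_\bx$ is $k$-regular whenever $\bx$ is $k$-automatic, and Parreau, Rigo, Rowland and Vandomme \cite{PRRV} conjectured this for every $\rl_\bx$. For $\ell=1$, positive answers are known for, among others,
\begin{itemize}
\item the Thue--Morse, paperfolding and Rudin--Shapiro sequences \cite{RSZ,MR,LCWW};
\item fixed points of binary uniform morphisms $\varphi$ for which the numbers of $1$'s in $\varphi(0)$ and $\varphi(1)$ do not differ by exactly one (\cite{BSSW}, as reported in \cite{ARRSS});
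\item sequences with bounded abelian complexity whose prefixes have synchronized Parikh vectors \cite{Shallit};
\item automatic fixed points of Parikh-collinear morphisms \cite{RSW};
\item uniformly factor-balanced sequences, where the answer is positive for all $\ell$ \cite{CDOPSS}.
\end{itemize}
Allouche, Rampersad, Rigo, Shallit and Stipulanti \cite{ARRSS} recently answered the question in the negative for $k=2$ and $\ell=1$. Their sequence is a coding of a fixed point on three letters. Its abelian complexity has order $n^{\log_4\sqrt7}$ along the powers of $4$, and the proof uses an eigenvalue whose argument is an irrational multiple of $\pi$. We know of no other counterexample in the literature.

\medskip

In this paper we determine how simple a counterexample can be. We give fixed points of binary uniform morphisms, that is, sequences computed by two-state automata, that refute the conjecture in every base and for all $\ell$ at once, with complexity $O(\log n)$ (Theorem~\ref{thm:main}). The shortest of these morphisms has length $9$. This length is optimal for $\ell=1$ (Theorem~\ref{thm:short}), and the growth is optimal for every $\ell$ (Theorem~\ref{thm:slow}). Finally, no algorithm can tell which automatic sequences are counterexamples (Theorem~\ref{thm:decide}).

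\section{Construction and main theorems}

Let $\N=\{0,1,2,\ldots\}$. We write $|u|_a$ for the number of $a$'s in a word $u$, and positions in words start at $0$. Intervals are intervals of integers. For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise. When the base $k$ is clear, we just say ``automatic'' and ``regular''. A subset of $\N^d$ is \emph{recognizable} if a finite automaton accepts its base-$k$ expansions.

We use the following standard facts freely \cite{AS92,AS03,BHMV}. Regular sequences are closed under sums, products, partial sums, finite modifications, restriction to an arithmetic progression, and periodic interleaving. An integer sequence is automatic if and only if it is regular and bounded. Uniform morphisms preserve automaticity. First-order formulas built from addition and recognizable sets define recognizable sets. None of these notions changes when $k$ is replaced by a power of $k$.

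We also need \cite[Lemma~2.3]{KSZ}: two words of the same length $n\ge\ell-1$ are $\ell$-abelian equivalent if and only if they have the same prefix of length $\ell-1$ and each word of length $\ell$ occurs equally often in both. Their suffixes of length $\ell-1$ then agree too.

\medskip

Let $\bx$ be a binary sequence and put $N(i)=x(0)+\cdots+x(i-1)$. It will be convenient to allow factors of negative length. For $n\in\Z$, we say that the \emph{pair} $(i,i+n)\in\N^2$ has \emph{distance} $n$, \emph{type} $x(i)x(i+n)$ and \emph{value}
\[
c(i,n)=N(i+n)-N(i).
\]
Let $T_{ab}(n)$ be the set of values of the pairs of distance $n$ and type $ab$, and let $M(n)$ be the greatest value at distance $n$. Reversing pairs shows that $T_{ab}(-n)=-T_{ba}(n)$ and that the least value at distance $n$ is $-M(-n)$. We have
\begin{equation}\label{eq:slide}
c(i+1,n)-c(i,n)=x(i+n)-x(i),\qquad c(i,n+1)-c(i,n)=x(i+n).
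\end{equation}
Thus the values at distance $n$ form an interval, and the even function
\[
\rho(n)=M(n)+M(-n)+1
\]
agrees with $\rab_\bx$ on $\N$. For $a\in\{0,1\}$, put
\[
d_a(n)=M(n)-\max T_{aa}(n),
\]
with $d_a(n)=\infty$ if $T_{aa}(n)$ is empty.

A sequence is \emph{recurrent} if each of its factors occurs infinitely often. For such a sequence we may, and will, disregard pairs too close to the origin.

\begin{lemma}\label{lem:basic}
Let $\bx$ be binary, recurrent and not periodic. For $n\ne0$, we have
\[
T_{10}(n)=[1-M(-n),\,M(n)],\qquad T_{01}(n)=[-M(-n),\,M(n)-1],
\]
and these sets are nonempty. For all $n\in\Z$, we have $M(n+1)-M(n)=[d_1(n)=0]$.
\end{lemma}
\begin{proof}
For $n\neq0$, the function $i\mapsto c(i,n)$ is not constant and attains both extremes infinitely often. By \eqref{eq:slide}, it goes down by one at type $10$, goes up by one at type $01$, and does not move otherwise. This gives the two sets. The second identity in \eqref{eq:slide} shows that $M(n+1)=M(n)+1$ if $M(n)\in T_{01}(n)\cup T_{11}(n)$, and $M(n+1)=M(n)$ otherwise. Finally, $M(n)\notin T_{01}(n)$.
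\end{proof}

Now let $\bx$ be a fixed point of a $k$-uniform morphism $\varphi$ on $\{0,1\}$. Let $A$ and $B$ be the sets of positions of the $1$'s in $\varphi(0)$ and $\varphi(1)$, and put $\delta=|B|-|A|$. For $0\le j\le k$, let $F_a(j)$ be the number of $1$'s among the first $j$ letters of $\varphi(a)$. The \emph{child} of a pair $(q,q')$ with \emph{offsets} $(j,j')\in[0,k]^2$ is the pair $(kq+j,kq'+j')$. Every pair is the child, with both offsets less than $k$, of exactly one pair, its \emph{parent}.

\begin{lemma}\label{lem:child}
If $(q,q+n)$ has type $ab$, then its child with offsets $(j,j')$ has distance $kn+j'-j$ and value
\[
|A|\,n+\delta\,c(q,n)+F_b(j')-F_a(j).
\]
\end{lemma}
\begin{proof}
We have $N(kq+j)=|A|\,q+\delta N(q)+F_{x(q)}(j)$.
\end{proof}

For $k\ge9$, let $\bx_k$ be the fixed point starting with $0$ of the $k$-uniform morphism
\[
\varphi_k\colon\quad 0\mapsto 0010101\,0^{k-7},\qquad 1\mapsto 1\,0^{k-2}\,1.
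\]
Here $A=\{2,4,6\}$, $B=\{0,k-1\}$ and $\delta=-1$.

\begin{lemma}\label{lem:xk}
The sequence $\bx_k$ is uniformly recurrent, is not periodic, and avoids $11$.
\end{lemma}
\begin{proof}
The morphism is primitive, which gives uniform recurrence. The word $\varphi_k(u)$ contains $11$ only if $u$ does, so $\bx_k$ avoids $11$. Consecutive $1$'s of $\bx_k$ are therefore at distance $2$, $3$, $k-6$, $k-4$ or $k-1$, and the last case occurs only inside a block $\varphi_k(1)$. A least period $p$ would thus be a multiple of $k$, and then $p/k$ would be a smaller period.
\end{proof}

Our first theorem provides the counterexamples.

\begin{theorem}\label{thm:main}
For all $k\ge9$ and $\ell\ge1$, the $\ell$-abelian complexity of $\bx_k$ is $O(\log n)$ and is not $k$-regular. In particular, for every $k\ge2$, the sequence $\bx_{k^4}$ is $k$-automatic and none of its $\ell$-abelian complexities is $k$-regular.
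\end{theorem}

The next two show that it is sharp.

\begin{theorem}\label{thm:short}
Let $2\le k\le9$, and let $\bx$ be a fixed point of a $k$-uniform morphism $\varphi$ on $\{0,1\}$. Then $\rab_\bx$ is $k$-regular, unless $\varphi$ is $\varphi_9$ up to exchanging the names of the letters.
\end{theorem}

\begin{theorem}\label{thm:slow}
Let $\bx$ be a $k$-automatic sequence over any finite alphabet, and let $\ell\ge1$. If $\rl_\bx(n)=o(\log n)$, then $\rl_\bx$ is bounded and $k$-automatic.
\end{theorem}

The last one concerns the decision problem.

\begin{theorem}\label{thm:decide}
Fix $k\ge2$, $\ell\ge1$ and an alphabet with at least two letters. Consider the problem of deciding, from a DFAO for a $k$-automatic sequence $\bx$ over this alphabet, whether $\rl_\bx$ is $k$-regular.
\begin{itemize}
\item[\rm(a)] If $\ell\ge2$ or the alphabet has at least three letters, the problem is $\Sigma^0_2$-complete, and hence undecidable. It is already $\Sigma^0_2$-hard on inputs with $\rl_\bx(n)=O(\log n)$.
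\item[\rm(b)] If $\ell=1$ and the alphabet has two letters, there is an algorithm that solves the problem on all inputs with $\rab_\bx(n)=O(\log n)$.
\end{itemize}
\end{theorem}

\section{An exact formula for subsequences of \texorpdfstring{$\rab_{\bx_k}$}{the abelian complexity}}

In this section and the next, $k\ge9$, $\bx=\bx_k$ and $d=d_1$. Put $\eta=[k=9]$, and define
\[
f(n)=-kn-(k-1),\qquad g(n)=-kn+(k-1).
\]
Both maps preserve the set $\{n\in\Z:|n|\ge2\}$ and reverse signs on it. The quantity $d(n)$ behaves like a counter: $g$ increases it, $f$ decreases it, and the abelian complexity detects when it reaches zero. Here is the precise statement, in which $f^b$ is the $b$th iterate of $f$.

\begin{proposition}\label{pro:formula}
Let $I$ be the set of integers $n>1$ with $n\equiv1\pmod k$ and $d(n)<\infty$. Then $d$ is unbounded on $I$, and for all $n\in I$ and $b\ge0$ we have
\[
\rho(f^b(n))=\rho(n)+(2-\eta)b+\max\bigl(0,\,b-d(n)\bigr).
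\]
\end{proposition}

For example, when $k=9$ we have $d(82)=2$, and the abelian complexities at the lengths $|f^b(82)|=82,\ 746,\ 6706,\ 60362,\ 543250$ are $6,\ 7,\ 8,\ 10,\ 12$. The proof rests on two lemmas.

\begin{lemma}\label{lem:extrema}
For every integer $m\ne0$, we have
\[
M(-km\pm1)=M(m)-3m+1\quad\text{and}\quad M(-km-2)=M(m)-3m+1-\eta.
\]
In particular, $\rho(km\pm1)=\rho(m)+2$.
\end{lemma}
\begin{proof}
For $e\in\{-1,1,2\}$, we compute the least value $-M(-km-e)$ at distance $km+e$. By Lemma~\ref{lem:child}, the child with offsets $(t,t+e)$ of a pair $(q,q+m)$ of type $ab$ has value
\[
3m-c(q,m)+F_b(t+e)-F_a(t).
\]
The successive values of $F_0$ are $0,0,0,1,1,2,2,3,\ldots,3$, and those of $F_1$ are $0,1,\ldots,1,2$. They give Table~\ref{tab:min}.
\begin{table}[H]
\centering
$\begin{array}{c|ccc}
 & a=b & ab=10 & ab=01\\ \hline
e=-1 & -1 & -1 & -2\\
e=1 & 0 & -1 & -2\\
e=2 & 0 & 0 & \eta-2
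\end{array}$
\caption{The minimum of $F_b(t+e)-F_a(t)$ over $t,\,t+e\in[0,k]$.}
\label{tab:min}
\end{table}
By Lemma~\ref{lem:basic}, the maximum of $c(q,m)$ is $M(m)$ for type $10$, is $M(m)-1$ for type $01$, and is at most $M(m)$ for the other types. So the least value among these children is $3m-M(m)-1$ if $e=\pm1$, and $3m-M(m)-1+\eta$ if $e=2$. The only pairs of distance $km+e$ not yet considered are the pairs $(kq-1,k(q+m)+1)$, for $e=2$. Their values are at least $3m-M(m)$, so they do not lower the minimum.

The formula for $\rho$ follows by adding the formulas for $m$ and $-m$.
\end{proof}

\begin{lemma}\label{lem:counter}
If $|n|\ge2$ and $d(n)<\infty$, then
\[
d(f(n))=\max(0,d(n)-1)\quad\text{and}\quad d(n)+2\le d(g(n))<\infty.
\]
\end{lemma}
\begin{proof}
The only elements of $A\cup B$ that are consecutive modulo $k$ are $k-1$ and $0$, and neither lies in $A$. Hence the pairs of type $11$ and distance $f(n)$ are exactly the children with offsets $(k-1,0)$ of the pairs of type $11$ and distance $-n$. The same holds for $g(n)$ with offsets $(0,k-1)$. Lemma~\ref{lem:child} gives
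\[
T_{11}(f(n))=T_{11}(n)-3n-1,\qquad T_{11}(g(n))=T_{11}(n)-3n+1.
\]
Since $f(n)=-k(n+1)+1$ and $g(n)=-k(n-1)-1$, Lemma~\ref{lem:extrema} now yields
\[
d(f(n))=d(n)-1+M(n+1)-M(n),\qquad d(g(n))=d(n)+3+M(n-1)-M(n).
\]
Both claims follow from the last assertion of Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:formula}]
As $101$ is a factor, $d(2)$ is finite. For odd $a$, Lemma~\ref{lem:counter} shows that $n=f(g^a(2))$ lies in $I$ and has $d(n)\ge2a-1$. So $d$ is unbounded on $I$.

Next let $n=km+1$ with $m\in\Z\setminus\{0\}$. Lemma~\ref{lem:extrema} gives $\rho(f(n))=\rho(n+1)+2$ and $M(-n-1)=M(-n)-\eta$. Together with Lemma~\ref{lem:basic}, this gives
\[
\rho(f(n))=\rho(n)+2-\eta+[d(n)=0].
\]
The integer $f(n)$ has the same form as $n$, so we may iterate. By Lemma~\ref{lem:counter}, we have $d(f^i(n))=0$ exactly when $i\ge d(n)$, and the formula follows.
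\end{proof}

\section{Non-regularity for every \texorpdfstring{$\ell$}{l}}

We first show that the non-regularity of $\rho$ survives bounded perturbations.

\begin{proposition}\label{pro:robust}
Let $C\ge1$ be an integer. No integer sequence $r$ with $r(n)=C\rho(n)+O(1)$ is $k$-regular.
\end{proposition}
\begin{proof}
Suppose that $r$ is regular and that $|r(n)-C\rho(n)|\le C'$ for all $n\in\N$. For $n\in I$, define an integer sequence $y_n$ by
\[
y_n(b)=r(f^{2b}(n))-r(n)-2C(2-\eta)b\qquad(b\ge0).
\]
By Proposition~\ref{pro:formula},
\begin{equation}\label{eq:yn}
\bigl|\,y_n(b)-C\max(0,2b-d(n))\,\bigr|\le2C'.
\end{equation}
Since $f^2(n)=k^2n+(k-1)^2$, each sequence $n\mapsto r(f^{2b}(n))$ belongs to the $k$-kernel of $r$. The matrix $(y_n(b))_{n,b}$ therefore has finite rank, so the $y_n$ span a finite-dimensional space. Hence there is a $b_0$ such that each $y_n$ is determined by $y_n(0),\ldots,y_n(b_0)$.

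If $d(n)\ge2b_0$, these integers lie in $[-2C',2C']$ by \eqref{eq:yn}, which leaves finitely many possibilities for $y_n$. As $d$ is unbounded on $I$, there are $n,n'\in I$ with $y_n=y_{n'}$ and $d(n')-d(n)>4C'$. This contradicts \eqref{eq:yn} for large $b$.
\end{proof}

From $|\rho(n+1)-\rho(n)|\le1$ and Lemma~\ref{lem:extrema}, we get
\begin{equation}\label{eq:scale}
\rho(km+j)=\rho(m)+O(1)\quad(0\le j<k),\qquad\text{and hence}\qquad\rho(n)=O(\log n).
\end{equation}

\begin{lemma}\label{lem:ell}
Let $\ell\ge1$ and $K=k^s\ge\ell$. There is an integer $C\ge1$ such that, for $m\ge1$,
\[
\rl_\bx\bigl(K(k^3m+3)+\ell-1\bigr)=C\rho(m)+O(1).
\]
\end{lemma}
\begin{proof}
Put $n=k^3m+3$. For $u,v\in\{00,01,10\}$, let $T_{u,v}$ be the set of values $c(q,n)$ with $x(q)x(q+1)=u$ and $x(q+n)x(q+n+1)=v$. We first show that these nine sets are almost intervals.

The word $w=0000010010101000$ occurs in $\varphi_k(100)$, and so in $\varphi_k^2(0)$. Both $\varphi_k(0)$ and $\varphi_k(1)$ have second letter $0$, so $w$ occurs at a common position in $\varphi_k^3(0)$ and $\varphi_k^3(1)$. The factors
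\[
00000,\ 00001,\ 00010,\ 01000,\ 01001,\ 01010,\ 10100,\ 10101,\ 10010
\]
of $w$ show that, for all $u,v$, there is a $p$ such that $u$ occurs at position $p$ in $\varphi_k^3(0)$ and $v$ occurs at position $p+3$ in $\varphi_k^3(1)$. By Lemma~\ref{lem:child} for $\varphi_k^3$, the set $T_{u,v}$ contains a translate of $-T_{01}(m)$, which has $\rho(m)-1$ elements. By \eqref{eq:scale}, $T_{u,v}$ is thus the interval $[-M(-n),M(n)]$ with $O(1)$ points removed.

Let $\Psi(i)$ be the vector that counts, for each word of length $\ell$, its occurrences in $\bx$ starting before position $i$. The class of the factor of length $Kn+\ell-1$ at position $i$ is described exactly by its prefix of length $\ell-1$ and the vector $\Psi(i+Kn)-\Psi(i)$.

For $0\le j\le K$, the vector $\Psi(Kq+j)-\Psi(Kq)$ depends only on $j$ and $ab=x(q)x(q+1)$. Call it $E_{ab}$ when $j=K$. As $ab\ne11$, we have
\[
E_{ab}=E_{00}+a(E_{10}-E_{00})+b(E_{01}-E_{00}).
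\]
Let $i=Kq+j$ with $0\le j<K$, and let $u,v$ be the factors of length $2$ at $q$ and $q+n$. Summing over $n$ blocks and using \eqref{eq:slide}, we obtain
\[
\Psi(i+Kn)-\Psi(i)=nE_{00}+c(q,n)E+R(j,u,v),\qquad E=E_{10}+E_{01}-2E_{00},
\]
where the vector $R(j,u,v)$ does not depend on $n$ or $q$. We have $E\ne0$, because its coordinates at the words beginning with $1$ add up to $|\varphi_k^s(1)|_1-|\varphi_k^s(0)|_1=(-1)^s$.

The triple $(j,u,v)$ also determines the prefix. Put two triples in the same group if they give the same prefix and their vectors $R$ are congruent modulo $\Z E$. Let $C$ be the number of groups. Different groups give different classes. The classes given by one group correspond bijectively to a union of translates of sets $T_{u,v}$ by amounts independent of $n$. Such a union has $\rho(n)+O(1)=\rho(m)+O(1)$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
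If $\rl_\bx$ were regular, so would be its restriction to the progression in Lemma~\ref{lem:ell}, contrary to Proposition~\ref{pro:robust}. Along this progression, $\rl_\bx(n)=O(\log n)$ by \eqref{eq:scale}. The class of a word $ua$ is determined by the class of $u$ and the letter $a$, so $\rl_\bx(n+1)\le2\rl_\bx(n)$. The bound therefore holds for all $n$.
\end{proof}

\section{Slower growth and shorter morphisms}

Bell, Coons and Hare \cite[Thm.~1]{BCH} proved that, for every unbounded $k$-regular integer sequence $r$, there is a $c>0$ such that $|r(n)|>c\log n$ infinitely often. We use this in the next lemma.

\begin{lemma}\label{lem:discrepancy}
Let $\bx$ be binary and $k$-automatic, with $\rho(n)=O(\log n)$. There is an $\alpha\in\Q$ such that $N(n)=\alpha n+O(\log n)$. If $\rho(n)=o(\log n)$, then $N(n)=\alpha n+O(1)$.
\end{lemma}
\begin{proof}
Cutting a prefix into $t$ equal parts gives $|N(tn)-tN(n)|\le t\rho(n)$. So the regular sequence $r(n)=N(kn)-kN(n)$ is $O(\log n)$. In the second case it is $o(\log n)$, and hence bounded. It follows that
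\[
\lim_{m\to\infty}\frac{N(k^mn)}{k^m}=N(n)+\sum_{j\ge0}\frac{r(k^jn)}{k^{j+1}}
\]
is $N(n)+O(\log n)$, and $N(n)+O(1)$ in the second case. Since $|N(k^mn)-nN(k^m)|\le n\rho(k^m)$, this limit is $\alpha n$ for a constant $\alpha$. Thus $\alpha$ is the frequency of $1$ in $\bx$. Letter frequencies in automatic sequences are rational when they exist \cite{Cobham}.
\end{proof}

With this lemma, the argument can be completed along the lines of \cite{Shallit,CDOPSS}.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $z$ be a word with $1\le|z|\le\ell$. The characteristic sequence of the positions where $z$ occurs is automatic, and its abelian complexity is at most $\rl_\bx(n+|z|-1)=o(\log n)$. By Lemma~\ref{lem:discrepancy}, its partial sums are $\alpha_zn+e_z(n)$ with $\alpha_z\in\Q$ and $e_z$ bounded. A nonzero integer multiple of $e_z$ is a regular integer sequence, so $e_z$ is automatic.

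For $n\ge\ell$, the classes of factors of length $n$ correspond bijectively to the tuples
\[
\bigl(e_z(i+n-|z|+1)-e_z(i)\bigr)_z\qquad(i\in\N).
\]
These tuples lie in a fixed finite set, and the set of $n$ for which a given tuple occurs is recognizable. So their number is an automatic function of $n$.
\end{proof}

We now prepare the proof of Theorem~\ref{thm:short}. The idea is that a counter which cannot come down from large values can be stored in finite memory.

Let $\bx$ be a recurrent, non-periodic fixed point of a binary $k$-uniform morphism $\varphi$ with $\delta\ne0$. After exchanging the letters if necessary, we assume that $|A|+|B|\le k$. Let $s=\pm1$ be the sign of $\delta$, and put $W(n)=|A|n+|\delta|M(sn)$. The \emph{defect} of a pair $(q,q+n)$ is $M(n)-c(q,n)$, and its \emph{loss} is $\gamma=M(sn)-s\,c(q,n)$. Both are nonnegative. Lemma~\ref{lem:child} says that the child with offsets $(j,j')$ has value
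\begin{equation}\label{eq:loss}
W(n)-|\delta|\gamma+F_b(j')-F_a(j).
\end{equation}
At distance $n\ne0$, the least loss for type $aa$ is $d_a(sn)$. By Lemma~\ref{lem:basic}, the least losses for the types $10$ and $01$ are $0$ and $1$ if $s=1$, and $1$ and $0$ if $s=-1$.

As $W$ has bounded differences, \eqref{eq:loss} gives $M(kn+e)=W(n)+O(1)$ for $|e|\le k$. So there is an integer $C\ge1$ such that
\begin{equation}\label{eq:defect}
\text{every child of a pair of loss $\gamma$ has defect in }\bigl[\,|\delta|\gamma-C,\ |\delta|\gamma+C\,\bigr].
\end{equation}
Put $H=3C+2$.

\begin{lemma}\label{lem:noreturn}
Suppose that $k\le9$ and $\varphi\ne\varphi_9$, and let $|n'|$ be large enough. If a pair of distance $n'$ and type $aa$ has defect $d_a(n')<H$, then its parent has loss less than $H$.
\end{lemma}
\begin{proof}
Suppose that the parent has distance $n$ and loss at least $H$. Let $(j,j')$ be the offsets, and put $e=j'-j$. By \eqref{eq:defect}, we have $|\delta|=1$ and $d_a(n')\ge2C+2$.

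Replacing a parent by another pair of the same type and distance does not change the type or the distance of the child. By \eqref{eq:defect}, it follows that no pair of type $aa$ and distance $n'$ has a parent of type $01$ or $10$. In particular, our parent has some type $bb$. Since its child has least defect, it has least loss, so $d_b(\delta n)\ge H$. Put $G=F_b(j')-F_b(j)$. The defect of the child is less than the loss of the parent, so \eqref{eq:loss} gives
\begin{equation}\label{eq:strict}
M(n')<W(n)+G.
\end{equation}
Offsets $(0,0)$ show that $M(kn)\ge W(n)$. Hence $e\ne0$.

We next show that $a=b=1$. Let $A',B'\subseteq\Z/k\Z$ be the sets of positions of $a$ in $\varphi(0)$ and $\varphi(1)$. As parents of types $01$ and $10$ are excluded, $A'+e$ and $A'-e$ are disjoint from $B'$. Suppose that $|A'|+|B'|=k$. Then $k$ is odd and $A'+e=A'-e$ is the complement of $B'$, so $A'$ and $B'$ are invariant under adding $e$. The order of $e$ then divides the consecutive integers $|A'|$ and $|B'|$, which is impossible. Hence $|A'|+|B'|<k$. This forces $a=1$ and $|A|+|B|<k$.

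The words $\varphi(0)$ and $\varphi(1)$ thus contain more than $k$ zeros in total. So at every distance $m$ with $|m|\ge k$, some pair of type $00$ has a parent of type $01$, and $d_0(m)\le C+1$. Since $d_1(n')>2C+1$, no pair of type $11$ and distance $n'$ has a parent of type $00$ either. We conclude that $b=1$ and that
\begin{equation}\label{eq:disjoint}
(A\pm e)\cap(A\cup B)=\emptyset\quad\text{in }\Z/k\Z.
\end{equation}
In particular, $j,j'\in B\setminus A$.

Put $\Delta=F_1-F_0$. This is a walk from $\Delta(0)=0$ to $\Delta(k)=\delta$, which steps up at the positions in $B\setminus A$ and down at those in $A\setminus B$. Compare \eqref{eq:strict} with two instances of \eqref{eq:loss}, each with least loss. For type $10$ and offsets $(j,j')$, the last two terms add up to $G-\Delta(j')$. For type $01$ and offsets $(j+1,j'+1)$, they add up to $G+\Delta(j)+1$. We obtain
\begin{equation}\label{eq:walk}
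\begin{aligned}
&\Delta(j)\le-1\ \text{ and }\ \Delta(j'+1)\ge2&&\text{if }\delta=1,\\
&\Delta(j)\le-2\ \text{ and }\ \Delta(j'+1)\ge1&&\text{if }\delta=-1.
\end{aligned}
\end{equation}
In particular, $A$ is nonempty. By \eqref{eq:disjoint}, $|A\cup B|+|A|\le k$. If both sides were $9$, we would have $A+e=A-e$ and so $A+e=A$, contrary to \eqref{eq:disjoint}. Therefore
\begin{equation}\label{eq:size}
3|A\setminus B|+\delta+2|A\cap B|=|A\cup B|+|A|\le\min(k,8).
\end{equation}

\medskip\noindent\textbf{Case 1}. Suppose that $\delta=1$. By \eqref{eq:size}, the walk has at most two down steps. By \eqref{eq:walk}, its nonzero steps must be down, up, up, up, down, and then $A\cap B=\emptyset$. So $A=\{a_1,a_2\}$ and $B=\{j,j'',j'\}$ with $a_1<j<j''<j'<a_2$. Thus $e\ge2$ and $G=2$.

Choose $q$ with $c(q,n)=M(n)$. Since $d_1(n)>0$, we have $M(n+1)=M(n)$, and so $x(q-1)=x(q+n)=0$. For $0\le t\le e$, consider the pair $(kq-t,\,k(q+n)+e-t)$, of distance $n'$. Its value is $W(n)$ plus the number of $1$'s among the last $t$ and the first $e-t$ letters of $\varphi(0)$. By \eqref{eq:strict}, this number is at most $1$ for every $t$. Hence $k+a_1-a_2\ge e$, and \eqref{eq:disjoint} excludes equality. So
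\[
k\ge(a_2-a_1)+e+1\ge2e+3,
\]
and $e\le3$. If $e=2$, then \eqref{eq:disjoint} gives $a_1\le j-3$ and $a_2\ge j'+3$, so $k\ge11$. If $e=3$, then $j''$ is at distance $3$ from $j-1$ or from $j'+1$, so $a_2-a_1\ge6$ and $k\ge10$. Both contradict $k\le9$.

\medskip\noindent\textbf{Case 2}. Suppose that $\delta=-1$. By \eqref{eq:size}, the walk has at most three down steps. By \eqref{eq:walk}, its nonzero steps must be up, down, down, down, up, and then $A\cap B=\emptyset$ and $k\ge8$. So $B=\{j',j\}$ with $j'<j$, and $A$ consists of three positions between $j'$ and $j$. Thus $e<0$ and $G=-1$. Put $p=k-|e|$.

Choose $q$ with $c(q,n)$ least. Since $d_1(-n)>0$, the least values at distances $n-1$ and $n$ agree, and so $x(q)=x(q+n-1)=0$. For $0\le t\le|e|$, consider the pair $(kq+t,\,k(q+n)-|e|+t)$, of distance $n'$. Its value is $W(n)$ minus the number of $1$'s among the first $t$ and the last $|e|-t$ letters of $\varphi(0)$. By \eqref{eq:strict}, this number is at least $2$ for every $t$. But the first $j'+1$ and the last $k-j$ letters of $\varphi(0)$, which are $p+1$ letters in all, are zeros. Hence $|e|\ge p+3$, that is, $k\ge2p+3$.

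By \eqref{eq:disjoint}, the set $A-j'$ lies in $[1,k-p-1]\setminus\{p,k-2p\}$, and no two of its three elements differ by $p$. The available positions are as follows.
\[
\begin{array}{c|ccccc}
(k,p)&(8,1)&(8,2)&(9,1)&(9,2)&(9,3)\\ \hline
\text{positions}&\{2,3,4,5\}&\{1,3,5\}&\{2,3,4,5,6\}&\{1,3,4,6\}&\{1,2,4,5\}
\end{array}
\]
The only solution is $(k,p)=(9,1)$ and $A-j'=\{2,4,6\}$. Then $j-j'=8$, so $j'=0$ and $\varphi=\varphi_9$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
If $\delta=0$ or $\bx$ is eventually periodic, then $\rho$ is bounded and Theorem~\ref{thm:slow} applies. Otherwise the first letter of $\bx$ occurs twice, so $\bx$ is recurrent and Lemma~\ref{lem:noreturn} is available. Let $\Lambda(n)$ be the tuple of the eight numbers
\[
\min(d_a(m),H)\qquad\bigl(a\in\{0,1\},\ m\in\{\pm n,\pm(n+1)\}\bigr).
\]
By Lemma~\ref{lem:basic}, it determines $W(n+1)-W(n)$, $W(-n-1)-W(-n)$ and $\rho(n+1)-\rho(n)$. For each type and each of the four distances, it also determines whether the least loss is less than $H$, and its value in that case.

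Let $n$ be large and $kn\le|n'|\le kn+k$. Every pair of distance $n'$ has a parent at one of these distances, with the sign of $n'$. By \eqref{eq:defect} and Lemma~\ref{lem:noreturn}, discarding the parents of loss at least $H$ changes neither $M(n')$ nor $\min(d_a(n'),H)$. By \eqref{eq:loss}, the latter number is then determined by $\Lambda(n)$, the sign of $n'$, and $|n'|-kn$.

So, for large $n$ and $0\le j<k$, the tuple $\Lambda(kn+j)$ is a function of $\Lambda(n)$ and $j$. Hence $\Lambda$ is automatic. The first difference of $\rho$ is then automatic too, and $\rho$ is regular.
\end{proof}

\section{Counter machines and undecidability}

Fix $k\ge2$. Consider a deterministic machine with finitely many counters. Each instruction either increments a counter, or tests a counter for zero and decrements it if it is positive. The input is placed in the first counter, the others start at zero, and the initial state is not halting. Whether such a machine halts on only finitely many inputs is a $\Sigma^0_2$-complete problem \cite{Minsky,Soare}.

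We will build a sequence in which each halting computation removes a point from one of the sets $T_{11}(n)$. The first step adapts the classical idea that a single counter suffices to find an error in a computation \cite{BB,Ibarra}.

Write a configuration as $p\,a_1^{n_1}\cdots a_r^{n_r}$, where $p$ is the state and the $n_i$ are the counter values. Let $\Gamma$ be the alphabet used, and let $V\subseteq\Gamma^*$ be the set of halting computations, each written as the concatenation of its configurations. If $V$ is infinite, then it is not a regular language, as we see by pumping inside a long input.

Call a concatenation of configurations \emph{well formed} if it starts with an initial configuration, ends at its first halting configuration, each state is the one prescribed by the previous configuration, and each counter that has just been incremented is positive. These words form a regular language. Given two consecutive configurations and an index $i$, take their two runs of $a_i$'s. Omit the first letter of the second run if this step increments counter $i$, and the first letter of the first run if it decrements it. We call the two remaining blocks \emph{matched}. A well-formed word lies in $V$ exactly when all matched blocks have equal lengths.

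Let $\square$ be a new letter, the \emph{blank}, and allow well-formed words to start with blanks. For such a word $w$, let $\beta(w)\in\{0,1\}^{|w|}$ have its $1$'s at the letters of the second, fourth, \dots\ configurations. Let $R$ be the set of all $(w,\varepsilon)$ with $w\in(\Gamma\cup\{\square\})^*$ and $\varepsilon\in\{0,1\}^{|w|}$ such that either $w$ is not well formed, or $w$ is well formed and $\varepsilon$ is obtained from $\beta(w)$ by complementing
\begin{itemize}
\item[(i)] a nonempty set of equal bits, or
\item[(ii)] all bits of one block, and a proper subset of the bits of a block matched with it.
\end{itemize}
A finite automaton reading $w$ and $\varepsilon$ in parallel recognizes $R$.

\begin{lemma}\label{lem:hole}
Let $0\le t<m\le|w|$, and suppose that $w$ is blank outside its last $m$ positions. If $w\in\square^*V$ and $t=|\beta(w)|_1$, then there is no $\varepsilon$ with $(w,\varepsilon)\in R$ and $|\varepsilon|_1=t$. Otherwise there is such an $\varepsilon$ that vanishes outside its last $m-1$ positions.
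\end{lemma}
\begin{proof}
We may assume that $w$ is well formed. Its first nonblank letter is the initial state, so all blocks and all $1$'s of $\beta(w)$ lie in the last $m-1$ positions. Rule (i) never gives the sum $|\beta(w)|_1$, and it gives every other sum in $[0,m-1]$ within these positions. The word $\beta(w)$ is $0$ on one of two matched blocks and $1$ on the other. So rule (ii) can preserve the sum if and only if two matched blocks have different lengths.
\end{proof}

Identify $\square$ with $0$ and $\Gamma$ with $[1,|\Gamma|]$. Let $D\ge5(|\Gamma|+1)$ be a power of $k$, and put $\kappa=D^2$. In the rest of this section, digits are in base $\kappa$, the digit of $n$ at $\kappa^j$ is $n_j$, and $\mu(n)$ is the number of digits of $n$.

The \emph{letter} of a digit $z$ is the $a\in[0,|\Gamma|]$ such that $z-5a$ is congruent modulo $D$ to an element of $[-2,2]$; it is blank if there is no such $a$. The \emph{bit} of $z$ is $[D\le z<\kappa-D]$. The digits $z$ and $\kappa-1-z$ have the same bit. The digits $0$, $1$ and $\kappa-1$ are blank and have bit $0$. Define
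\begin{itemize}
\item $h(i)$ as the sum of the bits of the digits of $i$ if $\mu(i)$ is even, and $0$ otherwise;
\item $P$ as the set of $i$ with $\mu(i)$ odd and all digits congruent to $-2$, $-1$, $0$ or $1$ modulo $D$;
\item $Q$ as the set of $i$ with $\mu(i)$ even whose words of letters and of bits, read from the most significant digit, form an element of $R$.
\end{itemize}
The sequence $h$ is regular and vanishes on $P$, and the sets $P$ and $Q$ are recognizable. For $n\in\Z$, put
\[
X(n)=\{h(i+n): i\in P,\ i+n\in Q\}.
\]

\begin{lemma}\label{lem:upper}
We have $|h(i+1)-h(i)|\le1$ for all $i$. For each $t\in\Z$, the set of $(i,i',n)$ with $|i'-i|\le n$ and $h(i')-h(i)=\mu(n)+t$ is recognizable, and it is empty if $t>1$.
\end{lemma}
\begin{proof}
Let $h_j(i)\in\{0,1\}$ be the contribution of the digit $i_j$ to $h(i)$. We claim that, if $|i'-i|\le\kappa^m$, then $h_j(i)\ne h_j(i')$ for at most one $j\ge m$. Indeed, $\lfloor i/\kappa^m\rfloor$ and $\lfloor i'/\kappa^m\rfloor$ are equal or consecutive. If they have equally many digits, their expansions differ at most in one digit and a final run where $\kappa-1$ is exchanged with $0$. Otherwise all their digits lie in $\{0,1,\kappa-1\}$. This proves the claim, and $m=0$ gives the first assertion.

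For $m=\mu(n)$, write
\[
m-h(i')+h(i)=\sum_{j<m}\bigl(1-h_j(i')+h_j(i)\bigr)+\sum_{j\ge m}\bigl(h_j(i)-h_j(i')\bigr).
\]
The first sum has nonnegative terms, and the second has at most one nonzero term. So the total is at least $-1$, and a finite automaton can test whether it equals $-t$.
\end{proof}

\begin{lemma}\label{lem:X}
Let $n\ge1$ and $m=\mu(n)$. Every integer in $[1-m,m-1]$ equals $h(i+n)-h(i)$ for infinitely many $i$. Moreover, the sequences $|X(n)|$ and $|X(-n)|$ are regular if $V$ is finite, and $|X(n)|$ is not regular if $V$ is infinite.
\end{lemma}
\begin{proof}
Given bits $\varepsilon_0,\ldots,\varepsilon_{m-2}$, define $v<\kappa^m$ by its digits
\[
v_j=(n_j\bmod D)+D\varepsilon_j\quad(j<m-1),\qquad v_{m-1}=(n_{m-1}-1)\bmod D.
\]
Then $v<n$, and every digit of $p=n-1-v$ is congruent to $-1$, $0$ or $1$ modulo $D$. For $s>m$, put
\[
(i,i')=\begin{cases}
(\kappa^s-1-p,\ \kappa^s+v),&\text{if $s$ is odd;}\\
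(\kappa^s+p,\ \kappa^s-1-v),&\text{if $s$ is even.}
\end{cases}
\]
We have $i'-i=n$ in the first case and $i'-i=-n$ in the second. In both cases $i\in P$, the length $\mu(i')$ is even, and the word of bits of $i'$ is $0\cdots0\varepsilon_{m-2}\cdots\varepsilon_0$. This proves the first assertion.

The word of letters of $i'$ does not depend on the $\varepsilon_j$ and is blank outside its last $m$ positions. Lemmas~\ref{lem:hole} and~\ref{lem:upper} therefore give
\[
[0,m-1]\setminus\{|\beta(w)|_1:w\in V\}\ \subseteq\ X(\pm n)\ \subseteq\ [0,m+1].
\]
For fixed $t$, the condition $t\in X(\pm n)$ is recognizable, because the condition $h(i)=t$ is. The condition $\mu(n)+t\in X(\pm n)$ is recognizable by Lemma~\ref{lem:upper}. If $V$ is finite, it follows that $|X(\pm n)|-\mu(n)$ is automatic, so $|X(\pm n)|$ is regular.

For $w=w_1\cdots w_m\in\Gamma^m$, let $n(w)$ be the integer with digits $5w_1,\ldots,5w_m$, most significant first. Carries are $0$ or $1$, so for every $i\in P$ the word of letters of $i+n(w)$ lies in $\square^*w$. By Lemma~\ref{lem:hole} and the construction above,
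\[
\bigl|X(n(w))\cap[0,m-1]\bigr|=m-[w\in V].
\]
Suppose that $|X(n)|$ is regular. Then so is $\mu(n)-|X(n)\cap[0,\mu(n)-1]|$. Multiply this by the characteristic sequence of the recognizable set $\{n(w):w\in\Gamma^+\}$. The product is the characteristic sequence of $\{n(w):w\in V\}$, which is therefore automatic. So $V$ is a regular language, and hence finite.
\end{proof}

Let $\by=Y_0Y_1Y_2\cdots$, where $Y_i$ is the following binary word of length $30$:
\[
Y_i=100(10)^8\ [i\notin P]\ 0\ [i\in P]\ [i\in Q]\ 0\ [i\notin Q]\ 0\ [h(i+1)>h(i)]\ 0\ [h(i+1)\ge h(i)]\ 0.
\]
The sequence $\by$ is automatic, and a DFAO for it can be computed from the machine. From now on, $N$, $c$ and $T_{ab}$ refer to $\by$. Since $|Y_i|_1=12+h(i+1)-h(i)$, we have
\begin{equation}\label{eq:Ny}
N(30i)=12i+h(i).
\end{equation}

Put $U_\pm(n)=12\lfloor n/30\rfloor\pm\mu(n)$. We call a family of sets $Z(n)\subseteq\Z$, $n\ge1$, \emph{tame} if $Z(n)\subseteq[U_-(n)-C,U_+(n)+C]$ for a constant $C$ and, for each $t\in\Z$, the two conditions $U_\pm(n)+t\in Z(n)$ are recognizable. A tame family is \emph{full} if also $Z(n)\supseteq[U_-(n)+C,U_+(n)-C]$ for a constant $C$. In that case $|Z(n)|-2\mu(n)$ is automatic, so $|Z(n)|$ is regular.

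Both properties are preserved by constant translations. They are also preserved when $n$ is replaced by $n+1$, because $U_\pm(n+1)-U_\pm(n)$ is automatic. A finite union of tame families is tame, and it is full if one of them is.

\begin{lemma}\label{lem:y}
The four families $T_{ab}(n)$ are tame, and they are full for $ab\ne11$. The sequence $|T_{11}(n)|$ is regular on each residue class modulo $30$ other than $\pm1$. Finally, $|T_{11}(30n\pm1)|=|X(\pm n)|$ for $n\ge1$.
\end{lemma}
\begin{proof}
Put $q=\lfloor i/30\rfloor$ and $q'=\lfloor(i+n)/30\rfloor$. By \eqref{eq:Ny}, the quantity
\[
c(i,n)-12\lfloor n/30\rfloor-\bigl(h(q')-h(q)\bigr)
\]
is a bounded function of $(i,n)$ with recognizable level sets. Tameness follows from Lemma~\ref{lem:upper}.

The common prefix $100(10)^8$ of the $Y_i$ has its $0$'s at $1,2,4,6,\ldots,18$ and its $1$'s at $0,3,5,\ldots,17$. The differences within the first list cover all residues modulo $30$. Those within the second cover all residues except $\pm1$. Write $n=30n'+j'-j$ with $j,j'$ in the same list. By \eqref{eq:Ny},
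\[
c(30i+j,n)=12n'+h(i+n')-h(i)+N(j')-N(j).
\]
By Lemma~\ref{lem:X}, for a suitable constant $C$, each element of $[U_-(n)+C,U_+(n)-C]$ is attained in this way infinitely often. So $T_{00}$ is full, and $T_{11}$ is full on the stated residue classes. By \eqref{eq:slide}, the function $i\mapsto c(i,n)$ steps both up and down from every interior point of this interval. So $T_{01}$ and $T_{10}$ are full.

If two $1$'s of $\by$ occupy positions with consecutive residues modulo $30$, these residues are $21$ and $22$. The corresponding letters record membership in $P$ and $Q$. Hence \eqref{eq:Ny} gives
\[
T_{11}(30n+1)=12n+1+X(n),\qquad T_{11}(30n-1)=12n-1-X(-n).\qedhere
\]
\end{proof}

It remains to make $T_{11}$ visible in the complexity function.

\begin{proof}[Proof of Theorem~\ref{thm:decide}(a)]
The values of $\rl_\bx$ are computable from the DFAO. Regularity means that some linear representation over $\Q$ gives the correct value for all $n$. So the problem is in $\Sigma^0_2$.

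For hardness, let $\bz=\psi(\by)$, where $\psi$ is the $K$-uniform morphism defined by
\[
\psi(a)=0^{\ell-1}a\quad\text{if }\ell\ge2,\qquad\qquad
\psi(0)=020202,\quad\psi(1)=200122\quad\text{if }\ell=1.
\]
In both cases $|\psi(a)|_1=a$. For $\ell\ge2$, the \emph{signature} of a factor $u$ of $\bz$ consists of its prefix and its suffix of length $\ell-1$. For $\ell=1$, it is the integer $2|u|_2-|u|$. Two factors of the same length, at least $\ell$, are $\ell$-abelian equivalent if and only if they have the same signature and the same number of $1$'s. For $\ell\ge2$, this holds because a factor of length $\ell$ contains at most one $1$.

Fix $0\le r<K$, and consider the factor of length $Kn+r+\ell-1$ at position $Kq+j$, where $n\ge1$ and $0\le j<K$. Write $j+r=Ke+j'$ with $e\in\{0,1\}$ and $0\le j'<K$, and put $a=y(q)$ and $b=y(q+n+e)$. The signature depends only on $(j,a,b)$. The number of $1$'s is $c(q,n+e)$ plus a constant depending only on $(j,a,b)$. So, for each signature, the possible numbers of $1$'s form a union of constant translates of sets $T_{ab}(n+e)$. In particular, $\rl_\bz(n)=O(\log n)$.

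If some triple with $ab\ne11$ gives the signature, this union is full, and its size is regular. Call the other signatures \emph{special}.

\medskip\noindent\textbf{Case 1}. Suppose that $\ell\ge2$. If the prefix contains no $1$, we may replace $a$ by $0$, and likewise for the suffix and $b$. So a signature is special exactly when both contain a $1$. It then comes from a single triple $(j,1,1)$, with $j,j'\ne0$. For $r=0$, the special signatures contribute $(\ell-1)|T_{11}(n)|$ classes.

\medskip\noindent\textbf{Case 2}. Suppose that $\ell=1$. The signature is $v_b(j')-v_a(j)$, where
\[
(v_0(j))_{0\le j<6}=(0,-1,0,-1,0,-1),\qquad (v_1(j))_{0\le j<6}=(0,1,0,-1,-2,-1).
\]
Unless $\{j,j'\}=\{1,4\}$, we may replace $a$, $b$ or both by $0$. So the special signatures are $-3$ and $3$. They occur only for $r=3$, and they contribute $|T_{11}(n)|+|T_{11}(n+1)|$ classes.

\medskip

In both cases, there are integers $\alpha_r,\alpha'_r\ge0$ such that
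\[
\rl_\bz(Kn+r+\ell-1)-\alpha_r|T_{11}(n)|-\alpha'_r|T_{11}(n+1)|
\]
is regular, and $\alpha_r>0$ for some $r$. If $V$ is finite, then $|T_{11}(n)|$ is regular by Lemmas~\ref{lem:X} and~\ref{lem:y}, and so is $\rl_\bz$.

Conversely, suppose that $\rl_\bz$ is regular. Choose $r$ with $\alpha_r>0$ and take $n=30m+1$. As $|T_{11}(30m+2)|$ is regular, so is $|T_{11}(30m+1)|=|X(m)|$, and $V$ is finite by Lemma~\ref{lem:X}. Thus $\rl_\bz$ is regular if and only if the machine halts on finitely many inputs.
\end{proof}

\section{The decidable case}

A \emph{max-plus automaton} is a nondeterministic finite automaton with integer weights on its transitions and on its initial and final states. It assigns to a word the greatest total weight of an accepting run. Almagor, Arbel and Sheinvald \cite{AAS} proved that one can decide whether a given max-plus automaton is equivalent to a deterministic one. (They work with minima, which only changes signs.) We reduce the remaining case to their theorem.

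\begin{lemma}\label{lem:sequential}
Let $\bx$ and $\alpha$ be as in Lemma~\ref{lem:discrepancy}, let $\theta$ be the denominator of $\alpha$, and put $S(n)=\theta(N(n)-\alpha n)$. There is a power $K>1$ of $k$ such that $S(Kn+j)-S(n)$ is bounded for $n\in\N$ and $0\le j<K$.
\end{lemma}
\begin{proof}
Write $\bx$ as a coding of a fixed point of a $k$-uniform morphism. The sequence
\[
m\mapsto S(k^m(q+1))-S(k^mq)
\]
depends only on the letter at position $q$ of this fixed point. It satisfies a monic linear recurrence over $\Z$, and it is $O(m)$. So the roots of its minimal polynomial have modulus at most $1$. By Kronecker's theorem, each of them is zero or a root of unity.

Hence, for a suitable power $K$ of $k$, all the sequences $m\mapsto S(K^m(q+1))-S(K^mq)$ are affine for $m\ge1$. By summation, so is $m\mapsto S(K^mq)$ for each $q$. Since $S(n)=O(\log n)$, its slope $S(K^2q)-S(Kq)$ is bounded independently of $q$. The lemma follows, because $S$ has bounded differences.
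\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}(b)]
The sequences $n\mapsto S(Kn+j)-S(n)$ of Lemma~\ref{lem:sequential} are regular and bounded, and hence automatic. Equality of regular sequences is decidable, so an exhaustive search finds $\alpha$, $K$ and DFAOs for these sequences. They give a deterministic weighted automaton that computes $S(n)$ from the base-$K$ digits of $n$, most significant first, with leading zeros allowed.

We have
\begin{equation}\label{eq:maxplus}
\theta(\rho(n)-1)=\max_{i,i'}\bigl(S(i+n)-S(i)-S(i'+n)+S(i')\bigr).
\end{equation}
Compute $t$ such that every factor of length $2$ of the underlying fixed point occurs at a position less than $K^t$. For $n<K^m$, we may restrict \eqref{eq:maxplus} to $i,i'<K^{m+t}$. We can therefore construct a max-plus automaton $\mathcal A$ that computes \eqref{eq:maxplus} from any $m$-digit expansion of $n$. Its initial state guesses the quotients of $i$, $i+n$, $i'$ and $i'+n$ by $K^m$, which are at most $K^t$. It then guesses their remaining digits and the carries, checks the two additions, and adds up the weights for $S$ with the appropriate signs.

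By \eqref{eq:maxplus} and Lemma~\ref{lem:sequential}, the sequences $n\mapsto\rho(Kn+j)-\rho(n)$, for $0\le j<K$, are bounded. If $\rho$ is regular, they are automatic, and they supply the weights of a deterministic automaton equivalent to $\mathcal A$. Conversely, if such an automaton exists, these sequences are automatic, and $\rho$ is regular. The algorithm of \cite{AAS}, applied to $\mathcal A$, thus decides whether $\rho$ is regular.
\end{proof}

\begin{remark}
Two questions are not settled here. Does Theorem~\ref{thm:decide}(b) hold without the growth hypothesis? For $\ell\ge2$, can a binary uniform morphism of length less than $9$ have a fixed point with non-regular $\ell$-abelian complexity?
\end{remark}

\section*{Declaration of AI Usage}

This paper was written by an AI model. The proofs use no computer calculations and have not been machine-checked.

\end{document}
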